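\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\allowdisplaybreaks

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bs}{\mathbf s}
\newcommand{\bk}{\mathbf k}
\newcommand{\bmm}{\mathbf m}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Singularities of multiple Dirichlet $L$-functions of arbitrary depth}
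\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of deciding which of the hyperplanes $s_1+\cdots+s_j=\ell$ are true singularities of a multiple Dirichlet $L$-function. Akiyama and Ishikawa answered it for certain pairs of characters. We treat any depth and characters of any moduli. For each $j$, apart from an explicit finite range of $\ell$, the singular hyperplanes are none, every second one, or all of them, and a condition on periods and conductors tells which case occurs. The finite range is decided by finite character sums. In particular we find all entire multiple Dirichlet $L$-functions. For non-principal characters of a prime modulus and $j\geq3$, every $\ell\leq-3$ gives a singularity, and for almost all such characters we obtain the whole list of singularities in closed form.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

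We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$, $\Z_{\leq a}=\{n\in\Z\mid n\leq a\}$, $\ii=\sqrt{-1}$ and $e(x)=\exp(2\pi\ii x)$. A Dirichlet character is regarded as a periodic function on $\Z$, and the constant function $1$ is the principal character modulo $1$. For Dirichlet characters $\chi_1,\ldots,\chi_r$ of arbitrary moduli, the multiple Dirichlet $L$-function of depth $r$ is
\begin{equation}\label{eq:L}
L_r(\bs;\chi_1,\ldots,\chi_r)=\sum_{n_1>\cdots>n_r\geq1}
\frac{\chi_1(n_1)\cdots\chi_r(n_r)}{n_1^{s_1}\cdots n_r^{s_r}},
\end{equation}
where $\bs=(s_1,\ldots,s_r)\in\C^r$. The series converges absolutely when all $\Re s_i>1$. It extends to a meromorphic function on $\C^r$, with at most simple poles along the hyperplanes
\[
H_{j,\ell}=\{\bs\in\C^r\mid s_1+\cdots+s_j=\ell\}\qquad(1\leq j\leq r,\ \ell\in\Z_{\leq j}),
\]
where only $\ell=1$ is needed for $j=1$. This paper is concerned with the question of which $H_{j,\ell}$ are true singularities.

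When $\chi_1=\cdots=\chi_r=1$, the series \eqref{eq:L} is the Euler--Zagier multiple zeta-function. Its continuation is due to Zhao \cite{Zhao} and to Akiyama, Egami and Tanigawa \cite{AET}. The exact list of singularities was given in \cite{AET}: it consists of all the above hyperplanes except the $H_{2,\ell}$ with $\ell$ negative and odd. Another proof, through a computation of residues, was found by Mehta, Saha and Viswanadham \cite{MSV}.

The series \eqref{eq:L} with characters of a common modulus was introduced by Akiyama and Ishikawa \cite{AI}, who order the variables in the opposite way. They proved the continuation and found the possible singularities. They determined the true ones for $r=2$ and specific pairs of characters, and left open the complete description for $r\geq3$. These singularities were investigated further by Zaharescu and Zaki \cite{ZZ}.\footnote{We have not had access to the full text of \cite{ZZ}, and claim no priority for any special case treated there.}

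The corresponding question for additive characters $e(n_i\theta_i)$ has been answered; see Furusho, Komori, Matsumoto and Tsumura \cite{FKMT}, Saha \cite{Saha}, and Gun and Saha \cite{GS}. Saha wrote \eqref{eq:L} as a linear combination of such series and deduced its continuation for arbitrary moduli. However, the poles of the individual terms may cancel, and the determination of the exact singularities of \eqref{eq:L} is recorded as an unsolved problem in \cite[Sections 1 and 7]{Saha}. The position of the characters is essential here. If non-principal characters are evaluated at the differences $n_i-n_{i+1}$ instead, the series is entire, by the work of Matsumoto and Tanigawa \cite{MT}.

Our purpose is to answer the question of Akiyama and Ishikawa in every depth. The set of $\ell$ for which $H_{j,\ell}$ is singular turns out to depend only on $\bchi=(\chi_1,\ldots,\chi_j)$, and we denote it by $S(\bchi)$. We show that there are three possibilities for $j\geq3$: the set $S(\bchi)$ is empty; or it lies in one class modulo $2$ and contains all $\ell\leq-4jq^{2j-2}$ of that class; or it contains all $\ell\leq-4jq^{2j-2}$. Here $q\geq2$ is a common period of the characters. Which possibility occurs can be read off from periods and conductors.

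For non-principal characters modulo a prime $p$ we obtain much more, namely
\begin{equation}\label{eq:intro}
\Z_{\leq-3}\subset S(\bchi)\subset\Z_{\leq\lambda(\bchi)}\qquad(j\geq3).
\end{equation}
The integer $\lambda(\bchi)\leq j/2$ is given by a simple combinatorial rule. The second inclusion in \eqref{eq:intro} is an equality for almost all $\bchi$ as $p\to\infty$.

Here is the plan of the paper. In Section \ref{sec:tools} we set up our tools, among them a formula for the residues, which is proved in Section \ref{sec:residue} by the Mellin--Barnes method. This formula turns the question into a non-vanishing problem for certain character sums, and the rest of the paper deals with that problem. Sections \ref{sec:two} and \ref{sec:three} treat the cases $j=2$ and $j=3$, which later serve as building blocks. The general results are Theorem \ref{thm:general}, Corollary \ref{cor:entire}, and Theorems \ref{thm:primitive} and \ref{thm:generic}. They are stated in Section \ref{sec:general} and proved in Section \ref{sec:proofs}. Section \ref{sec:examples} contains examples.

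We do not give a closed rule covering every $\ell$ and every tuple. For a given $\bchi$, finitely many values of $\ell$ may remain, and each of them is decided by evaluating the finite sums \eqref{eq:bernoulli}. The examples show that irregular cancellation does occur at such values.

\section{Necessary tools}\label{sec:tools}

A periodic function $F$ on $\Z$ has a finite Fourier expansion $F(n)=\sum_{\theta\in\Q/\Z}\widehat F(\theta)e(n\theta)$. We recall the standard facts on these coefficients for a Dirichlet character $\chi$ (see \cite[Chapter 9]{MV}). We have $\chi=\prod_p\chi_p$, where $\chi_p$ has $p$-power modulus, and $\widehat\chi(\theta)=\prod_p\widehat\chi_p(\theta_p)$, where $\theta_p$ is the $p$-primary part of $\theta$. As a function, each component $\chi_p$ is of one of three kinds.
\begin{itemize}
\item It is the constant $1$. Then $\widehat\chi_p$ is the indicator function of $0$.
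\item It is principal modulo $p$. Then $\widehat\chi_p$ equals $1-1/p$ at $0$, equals $-1/p$ at the elements of order $p$, and vanishes elsewhere.
\item It is primitive modulo $p^\nu$, $\nu\geq1$. Then $|\widehat\chi_p|$ equals $p^{-\nu/2}$ at the elements of order $p^\nu$, and vanishes elsewhere.
\end{itemize}
So the non-zero values of $|\widehat\chi|$ lie in $[1/q,1]$ for any period $q$ of $\chi$. We also have $\widehat\chi(-\theta)=\chi(-1)\widehat\chi(\theta)$. If $\chi$ is primitive modulo $q$, then
\begin{equation}\label{eq:gauss}
\widehat\chi(m/q)=\overline\chi(m)\widehat\chi(1/q)\quad(m\in\Z),\qquad|\widehat\chi(1/q)|=q^{-1/2}.
\end{equation}

\begin{definition}\label{def:balanced}
Let $\bchi=(\chi_1,\ldots,\chi_j)$, and let $q_i$ be the least period of $\chi_i$. For a prime $p$, let $J_p$ be the set of indices $i$ at which $\operatorname{ord}_p q_i$ is maximal. We call $p$ an \emph{obstruction} if
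\begin{enumerate}
\item $p$ divides the conductor of $\chi_i$ for every $i\in J_p$, and
\item either $|J_p|=1$, or $p=2$ and $|J_p|$ is odd.
\end{enumerate}
The tuple $\bchi$ is \emph{balanced} if it has no obstruction.
\end{definition}

A single character is balanced exactly when it is principal.

\begin{lemm}\label{lem:balanced}
The tuple $\bchi$ is balanced if and only if there are $\alpha_1,\ldots,\alpha_j\in\Q/\Z$ with $\alpha_1+\cdots+\alpha_j=0$ and $\widehat\chi_1(\alpha_1)\cdots\widehat\chi_j(\alpha_j)\neq0$.
\end{lemm}

\begin{proof}
The existence of the $\alpha_i$ can be tested one prime at a time. Put $\nu=\max_i\operatorname{ord}_pq_i$. We may assume $\nu\geq1$. The supports of the $\widehat\chi_{i,p}$ are non-empty subsets of $C=p^{-\nu}\Z/\Z$. If condition (i) of Definition \ref{def:balanced} fails, then $\nu=1$ and one support is all of $C$, so $0$ lies in the sum of the supports.

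Otherwise the support is $C\setminus pC$ for $i\in J_p$, and is contained in $pC$ for $i\notin J_p$. The sum of the supports is then a union of cosets of $pC$. It contains $0$ if and only if $0$ is a sum of $|J_p|$ non-zero elements of $\Z/p\Z$, that is, if and only if (ii) fails.
\end{proof}

Next, for $\theta\in\Q/\Z$ we define $w_k(\theta)$ by the Laurent expansion at $t=0$
\begin{equation}\label{eq:w}
\frac1{e^te(-\theta)-1}=\sum_{k\geq0}w_k(\theta)t^{k-1}.
\end{equation}
Thus $w_0$ is the indicator function of $0$. Put $u_1=w_1+\frac12$, and $u_k=w_k$ for $k\neq1$. The partial fraction expansion of the left-hand side of \eqref{eq:w} gives
\begin{equation}\label{eq:u}
u_k(\theta)=-\frac1{(2\pi\ii)^k}\sum_{x\in\theta+\Z,\ x\neq0}x^{-k}\qquad(k\geq1),
\end{equation}
with symmetric summation when $k=1$. Hence $u_k(-\theta)=(-1)^ku_k(\theta)$ for all $k\geq0$.

For $\bk=(k_1,\ldots,k_{j-1})\in\N_0^{j-1}$ write $|\bk|=k_1+\cdots+k_{j-1}$, and put
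\begin{equation}\label{eq:c}
c(\bk;\bchi)=\sum_{\theta_1,\ldots,\theta_{j-1}\in\Q/\Z}\ \prod_{i=1}^j\widehat\chi_i(\theta_i-\theta_{i-1})\prod_{i=1}^{j-1}w_{k_i}(\theta_i),\qquad\theta_0=\theta_j=0.
\end{equation}
For $j=1$ this means $c(\emptyset;\chi_1)=\widehat\chi_1(0)$. Let $c^*(\bk;\bchi)$ be the same sum with $u_{k_i}$ in place of $w_{k_i}$.

The sums \eqref{eq:c} can be evaluated exactly. Let $q$ be a common period, let $B_k(x)$ be the Bernoulli polynomials, and let $\langle n\rangle$ be the residue of $n$ in $\{1,\ldots,q\}$. If $q\theta=0$, the left-hand side of \eqref{eq:w} equals $\sum_{a=1}^qe(a\theta)e^{-at}/(1-e^{-qt})$. Therefore
\begin{equation}\label{eq:bernoulli}
c(\bk;\bchi)=\frac{(-1)^{|\bk|}q^{|\bk|-j}}{k_1!\cdots k_{j-1}!}\sum_{n_1,\ldots,n_j\bmod q}\ \prod_{i=1}^j\chi_i(n_i)\prod_{i=1}^{j-1}B_{k_i}\Bigl(\frac{\langle n_i-n_{i+1}\rangle}q\Bigr).
\end{equation}

We now define
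\[
S(\bchi)=\{\,j-|\bk|\ \mid\ \bk\in\N_0^{j-1},\ c(\bk;\bchi)\neq0\,\}.
\]
The following proposition shows that this is the set discussed in the introduction.

\begin{prop}\label{prop:criterion}
The function $L_r(\bs;\chi_1,\ldots,\chi_r)$ is meromorphic on $\C^r$. Its singularities are simple poles, located exactly along the hyperplanes $H_{j,\ell}$ with $1\leq j\leq r$ and $\ell\in S(\chi_1,\ldots,\chi_j)$.
\end{prop}

We postpone the proof to Section \ref{sec:residue}, and close this section with four rules for handling the sums \eqref{eq:c}. Put $\eps(\bchi)=\chi_1(-1)\cdots\chi_j(-1)$. An integer $\ell$ has \emph{main parity} for $\bchi$ if $(-1)^{j-\ell}=\eps(\bchi)$, and \emph{secondary parity} otherwise. For $1\leq h<j$ the \emph{contraction} at $h$ is
\[
\bchi/h=(\chi_1,\ldots,\chi_{h-1},\chi_h\chi_{h+1},\chi_{h+2},\ldots,\chi_j).
\]
Products of characters are always pointwise products. For $I\subset\{1,\ldots,j-1\}$, the tuple $\bchi/I$ is obtained by contracting at all $h\in I$, and $\bk/I$ by deleting the $k_h$ with $h\in I$.

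\begin{lemm}\label{lem:rules}
\begin{enumerate}
\item We have $c^*(\bk;\bchi)=0$ unless $\bchi$ is balanced and $(-1)^{|\bk|}=\eps(\bchi)$. If a contraction of $\bchi$ is balanced, so is $\bchi$.
\item We have
\begin{equation}\label{eq:contract}
c(\bk;\bchi)=\sum_{I\subset\{i\,\mid\,k_i=1\}}\bigl(-\tfrac12\bigr)^{|I|}c^*(\bk/I;\bchi/I).
\end{equation}
Consequently $S(\bchi)=\emptyset$ if $\bchi$ is not balanced, and all elements of $S(\bchi)$ have main parity if no $\bchi/h$ is balanced.
\item Let $\bchi'$ be $\bchi$ or one of the $\bchi/h$, and let $j'$ be its length. If all entries of $\bk'$ are at least $2$ and $c^*(\bk';\bchi')\neq0$, then $j'-|\bk'|\in S(\bchi)$.
\item If $k_h=0$, then $c(\bk;\bchi)$ equals
\[
c(k_1,\ldots,k_{h-1};\chi_1,\ldots,\chi_h)\,c(k_{h+1},\ldots,k_{j-1};\chi_{h+1},\ldots,\chi_j).
\]
Consequently $S(\chi_1,\ldots,\chi_h)+S(\chi_{h+1},\ldots,\chi_j)\subset S(\bchi)$.
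\end{enumerate}
\end{lemm}

\begin{proof}
The first assertion of (i) follows from Lemma \ref{lem:balanced} and the substitution $\theta_i\mapsto-\theta_i$. The second also follows from Lemma \ref{lem:balanced}, because the support of $\widehat{\chi\psi}$ is contained in the sum of the supports of $\widehat\chi$ and $\widehat\psi$.

For (ii), insert $w_1=u_1-\frac12$ in \eqref{eq:c}. When the constant $-\frac12$ is chosen at the index $h$, the sum over $\theta_h$ is a convolution and produces $\widehat{\chi_h\chi_{h+1}}$. The two consequences follow from (i).

In (iii), if $\bchi'=\bchi$, then $c(\bk';\bchi)=c^*(\bk';\bchi)$. If $\bchi'=\bchi/h$, form $\bk$ by inserting $k_h=1$ in $\bk'$. Then $c^*(\bk;\bchi)=0$ by parity, so $c(\bk;\bchi)=-\frac12c^*(\bk';\bchi')\neq0$, and $j-|\bk|=j'-|\bk'|$.

Finally, (iv) holds because $w_0(\theta_h)$ forces $\theta_h=0$.
\end{proof}

\section{Proof of Proposition \ref{prop:criterion}}\label{sec:residue}

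We separate one summation variable at a time by a Mellin--Barnes integral, following Matsumoto \cite{Mat}. For the Euler--Zagier and the additive cases, analogous computations are in \cite{MSV,FKMT,Saha}. To make the induction work we allow arbitrary periodic functions $F_i$ in place of the $\chi_i$ in \eqref{eq:L} and \eqref{eq:c}.

\subsection{A recursive formula}

Let $\zeta_\theta(s)=\sum_{a\geq1}e(a\theta)a^{-s}$. This function is entire, except for a simple pole of residue $1$ at $s=1$ when $\theta=0$. It has polynomial growth in vertical strips, and $\zeta_\theta(1-k)=(-1)^{k-1}(k-1)!\,w_k(\theta)$ for $k\geq1$. Apply the Mellin--Barnes formula \cite[Section 14.51]{WW} to $(1+a/m)^{-s}$ and sum over $a$. For $m\in\N$ and $-\Re s<\gamma<-1$ we get
\[
\sum_{a\geq1}\frac{e(a\theta)}{(m+a)^s}=\frac1{2\pi\ii}\int_{\Re z=\gamma}\frac{\Gamma(s+z)\Gamma(-z)}{\Gamma(s)}\zeta_\theta(-z)\,m^{-s-z}\,dz.
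\]
Move the line to $\Re z=N-\frac12$, where $N\in\N$, collecting the residues at $z=k-1$ for $0\leq k\leq N$. With $(s)_n=\Gamma(s+n)/\Gamma(s)$, so that $(s)_{-1}=1/(s-1)$, the result is
\[
\sum_{a\geq1}\frac{e(a\theta)}{(m+a)^s}=\sum_{k=0}^Nw_k(\theta)(s)_{k-1}m^{1-s-k}+\rho_N(s,m,\theta).
\]
The remaining integral $\rho_N$ is holomorphic for $\Re s>\frac12-N$. By Stirling's formula it is $O(m^{1/2-N-\Re s})$, locally uniformly in $s$.

Put $(W_kF)(n)=\sum_\theta w_k(\theta)\widehat F(\theta)e(n\theta)$. For $r\geq2$, expand $F_1$ in its Fourier series and take $m=n_2$. We obtain
\begin{align}
L_r(\bs;F_1,\ldots,F_r)=E_N(\bs)+\sum_{k=0}^N(s_1)_{k-1}
L_{r-1}(&s_1+s_2+k-1,s_3,\ldots,s_r;\notag\\
&F_2\cdot W_kF_1,F_3,\ldots,F_r),\label{eq:recursion}
\end{align}
where $E_N$ is the contribution of $\rho_N$. For any $A>0$, the bound for $\rho_N$ shows that $E_N$ is holomorphic in the region $\Re s_1,\ldots,\Re s_r>-A$ as soon as $N>r(A+1)$.

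\subsection{The residues}

The function $L_1(s;F)$ is holomorphic apart from a possible simple pole at $s=1$, with residue $\widehat F(0)$. So \eqref{eq:recursion} shows by induction that $L_r$ is meromorphic, with at most simple poles along the $H_{j,\ell}$. We claim that the restriction of $(s_1+\cdots+s_j-\ell)L_r$ to $H_{j,\ell}$ is
\begin{equation}\label{eq:residue}
L_{r-j}(s_{j+1},\ldots,s_r;F_{j+1},\ldots,F_r)\sum_{|\bk|=j-\ell}c(\bk;F_1,\ldots,F_j)\,\Pi_{\bk},
\end{equation}
where $L_0=1$ and
\[
\Pi_{\bk}=\prod_{i=1}^{j-1}(x_i+k_1+\cdots+k_{i-1}-i+1)_{k_i-1},\qquad x_i=s_1+\cdots+s_i.
\]
For $j=1$ only the term $k=0$ of \eqref{eq:recursion} contributes, and $W_0F_1$ is the constant $\widehat F_1(0)$. For $j\geq2$, apply the induction hypothesis to the $k$-th term of \eqref{eq:recursion}, with $(j-1,\ell+k-1)$ in place of $(j,\ell)$. Then \eqref{eq:residue} follows from the identity
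\[
c(k_2,\ldots,k_{j-1};F_2\cdot W_{k_1}F_1,F_3,\ldots,F_j)=c(\bk;F_1,\ldots,F_j),
\]
which is immediate from \eqref{eq:c}.

Now let $F_i=\chi_i$. The variables $x_1,\ldots,x_{j-1},s_{j+1},\ldots,s_r$ are coordinates on $H_{j,\ell}$. The factor $L_{r-j}$ is not identically zero, because it is a multiple Dirichlet series with a non-zero coefficient (take all $n_i$ congruent to $1$ modulo a common period). If all $x_i$ are multiplied by $X\to\infty$, then $\Pi_{\bk}$ is asymptotic to $X^{1-\ell}\prod_ix_i^{k_i-1}$. These monomials are distinct, so the $\Pi_{\bk}$ with $|\bk|=j-\ell$ are linearly independent. Hence \eqref{eq:residue} vanishes identically if and only if $\ell\notin S(\chi_1,\ldots,\chi_j)$. \qed

\section{The case \texorpdfstring{$j=2$}{j=2}}\label{sec:two}

For two characters the sums \eqref{eq:c} have an Euler product, and $S(\bchi)$ can be written down for all moduli. This extends the depth two result of \cite{AI}. Call $(\chi_1,\chi_2)$ \emph{exceptional} if both $3$-components are principal modulo $3$, and the primitive character inducing $\chi_1\chi_2$ takes the value $-1$ at $3$.

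\begin{thm}\label{thm:two}
Let $\bchi=(\chi_1,\chi_2)$ be balanced. Then $c^*(k;\bchi)\neq0$ for all $k\geq2$ with $(-1)^k=\eps(\bchi)$, and the set $S(\bchi)\subset\Z_{\leq2}$ is described as follows.
\begin{enumerate}
\item An integer $\ell\leq0$ belongs to $S(\bchi)$ if and only if $(-1)^\ell=\eps(\bchi)$.
\item We have $1\in S(\bchi)$ if and only if either $\chi_1\chi_2$ is principal, or $\eps(\bchi)=-1$ and $\bchi$ is not exceptional.
\item We have $2\in S(\bchi)$ if and only if $\chi_1$ and $\chi_2$ are principal.
\end{enumerate}
\end{thm}

\begin{proof}
Put $A(\theta)=\widehat\chi_1(\theta)\widehat\chi_2(-\theta)=\prod_pA_p(\theta_p)$. There are three types of primes.

Suppose that $p$ divides one of the conductors. Since $p$ is not an obstruction, $\chi_{1,p}$ and $\chi_{2,p}$ have the same least period $p^\nu$. The support of $A_p$ is then the set of elements $\theta$ of order $p^\nu$, and $A_p(m\theta)=\overline{\chi_{1,p}\chi_{2,p}}(m)A_p(\theta)$ for such $\theta$ and all $m\in\Z$. Let $D$ be the product of these prime powers $p^\nu$, and put $\xi=\prod_{p\mid D}\overline{\chi_{1,p}\chi_{2,p}}$. Note that $\xi(-1)=\eps(\bchi)$.

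If both components are principal modulo $p$, then $A_p$ equals $(p-1)^2/p^2$ at $0$ and $1/p^2$ at the elements of order $p$. Let $D'$ be the product of these primes. For all other primes $A_p$ is supported at $0$.

Thus $A$ is supported on the multiples of $1/(DD')$, and
\[
A\Bigl(\frac m{DD'}\Bigr)=C\,\xi(m)\prod_{p\mid\gcd(m,D')}(p-1)^2
\]
with a constant $C\neq0$. Let $k\geq1$ and $(-1)^k=\eps(\bchi)$. By \eqref{eq:u}, $c^*(k;\bchi)$ is a non-zero multiple of
\begin{equation}\label{eq:euler}
\sum_{m\geq1}\frac{\xi(m)}{m^k}\prod_{p\mid\gcd(m,D')}(p-1)^2=L(k,\xi)\prod_{p\mid D'}\Bigl(1+\frac{p(p-2)\xi(p)}{p^k}\Bigr).
\end{equation}
For $k=1$ the coefficients are periodic and odd, so the identity follows by analytic continuation in the exponent. We have $L(k,\xi)\neq0$. A factor of the last product vanishes only if $p-2=p^{k-1}$ and $\xi(p)=-1$. So \eqref{eq:euler} vanishes exactly when $k=1$ and $\bchi$ is exceptional.

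It remains to note that $c(k;\bchi)=c^*(k;\bchi)$ for $k\geq2$, and that
\[
c(1;\bchi)=c^*(1;\bchi)-\tfrac12\widehat{\chi_1\chi_2}(0),\qquad c(0;\bchi)=\widehat\chi_1(0)\widehat\chi_2(0).
\]
In $c(1;\bchi)$ the first term vanishes if $\eps(\bchi)=1$, and the second is non-zero exactly when $\chi_1\chi_2$ is principal.
\end{proof}

\section{The case \texorpdfstring{$j=3$}{j=3} with a common conductor}\label{sec:three}

For three characters we replace the Euler product by a comparison of the first term of a double series with all the others.

\begin{lemm}\label{lem:triple}
Let $q\geq3$ be odd, and let $\bpsi=(\psi_1,\psi_2,\psi_3)$ consist of characters modulo $q$, with $\psi_1$ and $\psi_3$ primitive. Suppose that $(-1)^{a+b}=\eps(\bpsi)$. Then $c^*(a,b;\bpsi)\neq0$ in each of the following cases:
\begin{enumerate}
\item $\psi_2$ is primitive and $a,b\geq3$;
\item $q$ is squarefree and $a,b\geq4$.
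\end{enumerate}
\end{lemm}

\begin{proof}
Put $\beta(x)=\widehat\psi_2(x/q)/\widehat\psi_2(1/q)$; the denominator is non-zero in both cases. Insert \eqref{eq:gauss} and \eqref{eq:u} in the definition of $c^*$, and combine the equal terms $(m,n)$ and $(-m,-n)$. Then $c^*(a,b;\bpsi)$ is a non-zero multiple of
\[
\sum_{m\geq1}\sum_{n\neq0}\frac{\overline\psi_1(m)\,\beta(n-m)\,\overline\psi_3(-n)}{m^an^b}.
\]
Since $q$ is odd, the term $(m,n)=(1,-1)$ has absolute value $1$. Let $R$ be the sum of the absolute values of the terms other than $(1,\pm1)$.

In case (i) we have $\beta=\overline\psi_2$. The term $(1,1)$ vanishes, and $R\leq2(\zeta(3)^2-1)<0.9$.

In case (ii), let $f$ be the conductor of $\psi_2$ and $\varphi$ Euler's function. Then $|\beta(x)|=\varphi(\gcd(x,q))$ if $\gcd(x,f)=1$, and $\beta(x)=0$ otherwise. Suppose that $f>1$. Then $\beta(0)=0$, so the term $(1,1)$ vanishes, and for $m,n\geq1$ we have
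\[
|\beta(-n-m)|+|\beta(n-m)|\leq(m+n-1)+|m-n|\leq2mn-1.
\]
Hence $R\leq2\zeta(3)^2-\zeta(4)^2-1<0.72$. If $f=1$, the sum of the two terms $(1,\pm1)$ has absolute value at least $\varphi(q)-1\geq\varphi(q)/2$, whereas $R\leq2\varphi(q)(\zeta(4)^2-1)<0.35\,\varphi(q)$.
\end{proof}

\begin{thm}\label{thm:three}
Let $\bchi=(\chi_1,\chi_2,\chi_3)$ consist of primitive characters of conductor $q\geq3$. If $q$ is even, then $S(\bchi)=\emptyset$. If $q$ is odd, the following hold.
\begin{enumerate}
\item $S(\bchi)$ contains every $\ell\leq-3$ of main parity.
\item If $\chi_1\chi_2$ or $\chi_2\chi_3$ has least period $q$, then $S(\bchi)$ contains every $\ell\leq0$ of secondary parity. Otherwise it contains no integer of secondary parity.
\end{enumerate}
\end{thm}

\begin{proof}
If $q$ is even, then $2$ is an obstruction. Let $q$ be odd. Assertion (i) follows from Lemma \ref{lem:triple}(i) with $(a,b)=(3,-\ell)$, and Lemma \ref{lem:rules}(iii). The pair $\bchi/h$ is balanced if and only if $\chi_h\chi_{h+1}$ has least period $q$. In that case Theorem \ref{thm:two} gives $c^*(2-\ell;\bchi/h)\neq0$ for every $\ell\leq0$ with $(-1)^\ell=\eps(\bchi)$. So (ii) follows from Lemma \ref{lem:rules}(ii) and (iii).
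\end{proof}

\section{General case}\label{sec:general}

\subsection{Notation}

Let $\bchi=(\chi_1,\ldots,\chi_j)$. A \emph{block} is a set of consecutive indices, which we identify with the corresponding part of $\bchi$. A block is \emph{active} if it has length at least $3$, or if it is a pair $\{i,i+1\}$ such that $\chi_i\chi_{i+1}$ is odd or principal. We put
\[
\lambda(\bchi)=\text{the largest number of pairwise disjoint active blocks}.
\]
Clearly $\lfloor j/3\rfloor\leq\lambda(\bchi)\leq\lfloor j/2\rfloor$.

\subsection{Statement of theorems}

Recall that $H_{j,\ell}$ is a singularity of $L_r$ exactly when $\ell\in S(\chi_1,\ldots,\chi_j)$. Our first result places no restriction on the characters.

\begin{thm}\label{thm:general}
Let $j\geq3$, let $\bchi=(\chi_1,\ldots,\chi_j)$ be any tuple of Dirichlet characters, and let $q\geq2$ be a common period.
\begin{enumerate}
\item If $\bchi$ is not balanced, then $S(\bchi)=\emptyset$.
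\item If $\bchi$ is balanced but no $\bchi/h$ is, then all elements of $S(\bchi)$ have main parity, and $S(\bchi)$ contains every $\ell\leq-4jq^{2j-2}$ of main parity.
\item If some $\bchi/h$ is balanced, then $S(\bchi)$ contains every $\ell\leq-4jq^{2j-2}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:entire}
The function $L_r(\bs;\chi_1,\ldots,\chi_r)$ is entire if and only if none of the tuples $(\chi_1,\ldots,\chi_j)$, $1\leq j\leq r$, is balanced. If it has a singular hyperplane other than $s_1=1$, then it has infinitely many. In every case its whole set of singularities is determined by a finite computation.
\end{cor}

\begin{proof}
By Lemma \ref{lem:rules}(ii) and Theorems \ref{thm:two} and \ref{thm:general}, for $j\geq2$ the set $S(\bchi)$ is infinite if $\bchi$ is balanced, and empty otherwise. For $j=1$ it is $\{1\}$ or empty under the same alternative. The values of $\ell$ not covered by these theorems are finite in number, and each is decided by finitely many sums \eqref{eq:bernoulli}.
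\end{proof}

For primitive characters of a common conductor we have bounds which depend neither on $q$ nor on $j$.

\begin{thm}\label{thm:primitive}
Let $j\geq3$, and let $\chi_1,\ldots,\chi_j$ be primitive characters of conductor $q\geq3$.
\begin{enumerate}
\item We have $S(\bchi)\subset\Z_{\leq\lambda(\bchi)}$.
\item If $q$ is even and $j$ is odd, then $S(\bchi)=\emptyset$. In all other cases $S(\bchi)$ contains every $\ell\leq-3$ of main parity.
\item If $q$ is prime, or if some $\chi_h\chi_{h+1}$ is primitive modulo $q$, then $S(\bchi)\supset\Z_{\leq-3}$. If $q$ is squarefree, then $S(\bchi)\supset\Z_{\leq-5}$.
\end{enumerate}
\end{thm}

The last theorem says that the upper bound in (i) is almost always the exact answer.

\begin{thm}\label{thm:generic}
Fix $j\geq3$. Among the $j$-tuples $\bchi$ of non-principal characters modulo a prime $p$, the proportion satisfying $S(\bchi)=\Z_{\leq\lambda(\bchi)}$ tends to $1$ as $p\to\infty$.
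\end{thm}

Hence, for fixed $r\geq2$ and almost all $r$-tuples of characters modulo a large prime, the singularities of $L_r$ are exactly
\begin{align*}
s_1+s_2&=\ell&&(\ell\leq1,\ (-1)^\ell=\chi_1\chi_2(-1)),\\
s_1+\cdots+s_j&=\ell&&(3\leq j\leq r,\ \ell\leq\lambda(\chi_1,\ldots,\chi_j)).
\end{align*}

\section{Proofs of the theorems for the general case}\label{sec:proofs}

Each theorem needs its own non-vanishing argument. In Subsection \ref{sub:dominant} we choose $\bk$ so that one group of terms dominates a multiple series. In Subsection \ref{sub:blocks} we cut $\bchi$ into the short blocks already studied. In Subsection \ref{sub:generic} we deal with small $\bk$, where no term need dominate, by averaging over the characters.

\subsection{Characters of arbitrary moduli}\label{sub:dominant}

\begin{prop}\label{prop:dominant}
Let $\bchi$ be balanced, of length $j\geq2$ and common period $q\geq2$. Let $N\geq4jq^{2j-2}$ and $(-1)^N=\eps(\bchi)$. Then there is a $\bk$ with all $k_i\geq2$ such that $|\bk|=N$ and $c^*(\bk;\bchi)\neq0$.
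\end{prop}

\begin{proof}
Put $b=j-1$. For $\bmm\in\Z^b$ let
\[
A(\bmm)=\prod_{i=1}^j\widehat\chi_i\Bigl(\frac{m_i-m_{i-1}}q\Bigr),\qquad m_0=m_j=0.
\]
This function has period $q$ in each variable. It is not identically zero by Lemma \ref{lem:balanced}, and $q^{-j}\leq|A|\leq1$ on its support. If all $k_i\geq2$, then by \eqref{eq:u} the number $c^*(\bk;\bchi)$ is a non-zero multiple of the absolutely convergent series
\begin{equation}\label{eq:series}
\sum_{\bmm\in(\Z\setminus\{0\})^b}A(\bmm)\prod_{i=1}^b\Bigl(\frac{\mu_i}{m_i}\Bigr)^{k_i}.
\end{equation}
Here $(\mu_1,\ldots,\mu_b)$ is the lexicographically least value of $(|m_1|,\ldots,|m_b|)$ among the $\bmm\in(\Z\setminus\{0\})^b$ with $A(\bmm)\neq0$. By periodicity, $\mu_i\leq q$ for all $i$.

The terms of \eqref{eq:series} with all $|m_i|=\mu_i$ add up to
\[
\Delta(\bk)=\sum_{\sigma_1,\ldots,\sigma_b=\pm1}\sigma_1^{k_1}\cdots\sigma_b^{k_b}A(\sigma_1\mu_1,\ldots,\sigma_b\mu_b),
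\]
which depends only on $\bk$ modulo $2$. By Parseval's identity on $\{\pm1\}^b$, there is a class $\boldsymbol\kappa$ modulo $2$ with $|\Delta(\boldsymbol\kappa)|\geq q^{-j}$. Since $A(-\bmm)=\eps(\bchi)A(\bmm)$, necessarily $|\boldsymbol\kappa|\equiv N\pmod2$.

Write $T_h=4j+k_{h+1}+\cdots+k_b$. For $h=b,b-1,\ldots,2$ in turn, choose
\[
k_h\in\{q(q-1)T_h-1,\ q(q-1)T_h\},\qquad k_h\equiv\kappa_h\pmod2.
\]
Then $T_{h-1}\leq q^2T_h$, and so $q^2T_1\leq4jq^{2b}\leq N$. Put $k_1=N-k_2-\cdots-k_b$. Then $k_1\equiv\kappa_1\pmod2$ and $k_1\geq(q^2-1)T_1$. Thus $k_h\geq q(q-1)T_h-1$ for every $h$, which gives
\begin{equation}\label{eq:kh}
2^{(k_h-2)/q}\geq2^{(q-1)(T_h-2)}\geq q^{T_h-2}.
\end{equation}

For any other non-zero term of \eqref{eq:series}, let $h$ be the first index with $|m_h|\neq\mu_h$. Then $|m_h|>\mu_h$. We have
\[
\sum_{n>\mu_h}\Bigl(\frac{\mu_h}n\Bigr)^{k_h}\leq\Bigl(1+\frac1q\Bigr)^{2-k_h}\sum_{n>\mu_h}\frac{\mu_h^2}{n^2}\leq q\,2^{-(k_h-2)/q},
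\]
and each variable $m_i$ with $i>h$ contributes a factor at most $2\zeta(2)q^{k_i}$. By \eqref{eq:kh}, the terms belonging to $h$ have total absolute value at most
\[
4^b\,q^{1+(T_h-4j)}\,q^{2-T_h}=4^bq^{-3b-j}\leq2^{-b}q^{-j}.
\]
The sum over the $b$ values of $h$ is less than $q^{-j}\leq|\Delta(\bk)|$. So \eqref{eq:series} is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The vanishing assertions are in Lemma \ref{lem:rules}(ii). In cases (ii) and (iii) the tuple $\bchi$ is balanced. Let $\ell\leq-4jq^{2j-2}$. If $\ell$ has main parity, apply Proposition \ref{prop:dominant} to $\bchi$ with $N=j-\ell$. If $\ell$ has secondary parity and $\bchi/h$ is balanced, apply it to $\bchi/h$ with $N=j-1-\ell$. In both cases Lemma \ref{lem:rules}(iii) gives $\ell\in S(\bchi)$.
\end{proof}

\subsection{Primitive characters of a common conductor}\label{sub:blocks}

\begin{proof}[Proof of Theorem \ref{thm:primitive}]
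Every pair of primitive characters of conductor $q$ is balanced and not exceptional.

(i) Suppose that $c(\bk;\bchi)\neq0$, and cut $\bchi$ at all $h$ with $k_h=0$. By Lemma \ref{lem:rules}(iv), each resulting block has a non-zero coefficient. No block has length $1$, since $\widehat\chi_i(0)=0$. A block of length $n$ carries $n-1$ positive entries of $\bk$, so it contributes at most $1$ to $j-|\bk|$. By Theorem \ref{thm:two}, a pair contributes $1$ only if it is active. Hence $j-|\bk|\leq\lambda(\bchi)$.

For (ii) and (iii) we use the following observation.
\begin{quote}
$(*)$ Suppose that $\bchi$ is partitioned into one block $\bpsi$ and any number of blocks of length $2$. If $S(\bpsi)$ contains every $\ell\leq\ell_0$ of main (respectively secondary) parity for $\bpsi$, then $S(\bchi)$ contains every $\ell\leq\ell_0$ of main (respectively secondary) parity for $\bchi$.
\end{quote}
Indeed, by Theorem \ref{thm:two} the set $S$ of each pair contains whichever of $0$ and $1$ has main parity for that pair. Let $\delta\geq0$ be the sum of these numbers. If $\ell\leq\ell_0$, then $\ell-\delta\leq\ell_0$, and $\ell-\delta$ has the same kind of parity for $\bpsi$ as $\ell$ has for $\bchi$. So $(*)$ follows from Lemma \ref{lem:rules}(iv).

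(ii) If $q$ is even and $j$ is odd, then $2$ is an obstruction. If $j$ is even, use $(*)$ with $\bpsi=(\chi_1,\chi_2)$ and Theorem \ref{thm:two}. If $j$ and $q$ are odd, use $(*)$ with $\bpsi=(\chi_1,\chi_2,\chi_3)$ and Theorem \ref{thm:three}(i).

(iii) If $q$ were even, then $4\mid q$ and $\chi_i(1+q/2)=-1$ for all $i$, so none of the hypotheses could hold. Thus $q$ is odd, and by (ii) only the secondary parity remains. Note that any $\{h,h+1\}$ lies in a block which starts at an odd index and has length $3$ if $j$ is odd, and length $4$ if $j$ is even. The complement of such a block can be partitioned into blocks of length $2$.

Let $j$ be odd. Under each hypothesis some $\chi_h\chi_{h+1}$ has least period $q$; for squarefree $q$ this is true of every character modulo $q$. Apply $(*)$ and Theorem \ref{thm:three}(ii) to a triple containing $\{h,h+1\}$ as above.

Let $j$ be even. Suppose first that some $\chi_h\chi_{h+1}$ is primitive modulo $q$, and let $\bpsi$ be a block of length $4$ containing $\{h,h+1\}$ as above. Its contraction at this place is a triple of primitive characters. Lemma \ref{lem:triple}(i) with $(a,b)=(3,-\ell)$, together with Lemma \ref{lem:rules}(iii), shows that $S(\bpsi)$ contains every $\ell\leq-3$ of secondary parity. Then $(*)$ applies.

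If $q$ is prime and $\chi_1\chi_2$ is not primitive, then it is principal. So $S(\chi_1,\chi_2)$ contains both $0$ and $1$. By $(*)$ and Theorem \ref{thm:two}, $S(\chi_3,\ldots,\chi_j)$ contains every $\ell\leq0$ of one parity. Hence $S(\bchi)\supset\Z_{\leq0}$ by Lemma \ref{lem:rules}(iv).

Finally, if $q$ is squarefree, take $\bpsi=(\chi_1,\ldots,\chi_4)$ and apply Lemma \ref{lem:triple}(ii) to $(\chi_1,\chi_2\chi_3,\chi_4)$ with $(a,b)=(4,-1-\ell)$. As before, this gives every $\ell\leq-5$ of secondary parity.
\end{proof}

\subsection{Almost all characters of a prime modulus}\label{sub:generic}

In this subsection $p$ is a large prime. The symbols $\Prob$ and $\E$ refer to the uniform distribution on all $n$-tuples of characters modulo $p$. Implied constants may depend on $n$ and $\bk$.

\begin{prop}\label{prop:generic}
Fix $n\geq3$ and $\bk\in\N^{n-1}$ with $k_1=1$. Then $\Prob(c(\bk;\bchi)=0)\to0$ as $p\to\infty$.
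\end{prop}

As in the classical value-distribution theory of $L(1,\chi)$, we approximate in mean square by a polynomial in finitely many equidistributed quantities. Put $g(\chi)=\sqrt p\,\widehat\chi(1/p)$ for non-principal $\chi$, and $g(\chi)=1$ for principal $\chi$. Then $|g(\chi)|=1$. Put also
\[
G_h=\frac{g(\chi_h\chi_{h+1})}{g(\chi_h)g(\chi_{h+1})}\qquad(1\leq h<n).
\]
These are essentially normalized Jacobi sums. The next lemma is a joint version of their equidistribution, and its proof is of the same type as those in \cite{KZ,LZZ}.

\begin{lemm}\label{lem:equi}
Fix $M\in\N$, and let $\bz$ be the vector of the values $\overline\chi_i(\varpi)$, for $1\leq i\leq n$ and primes $\varpi\leq M$. As $p\to\infty$, the point
\[
\bigl(\chi_1(-1),\ldots,\chi_n(-1);\ \bz,G_1,\ldots,G_{n-1}\bigr)
\]
becomes equidistributed in the product of $\{\pm1\}^n$ and the corresponding torus.
\end{lemm}

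\begin{proof}
By Weyl's criterion we must show that $\E\prod_i\chi_i(a_i)\prod_hG_h^{\nu_h}\to0$ for fixed $a_i\in\Q^\times$ and $\nu_h\in\Z$, unless all $a_i=1$ and all $\nu_h=0$. If all $\nu_h=0$, this follows from orthogonality.

Suppose that $\nu=\nu_h\neq0$. By complex conjugation we may assume $\nu>0$. The product has the form $U\cdot V\cdot g(\chi_h\chi_{h+1})^\nu$, where $|U|=|V|=1$, $U$ depends only on $\chi_1,\ldots,\chi_h$, and $V$ only on $\chi_{h+1},\ldots,\chi_n$. Write $g(\chi)^\nu=\sum_{a=1}^{p-1}\gamma(a)\chi(a)$. By orthogonality,
\[
\gamma(a)=p^{-\nu/2}\sum_{x_1\cdots x_\nu\equiv a\bmod p}e\Bigl(-\frac{x_1+\cdots+x_\nu}p\Bigr)+O(1/p).
\]
By Deligne's theorem \cite[Section 7]{Del}, this hyper-Kloosterman sum has absolute value at most $\nu p^{(\nu-1)/2}$. So $\gamma(a)=O_\nu(p^{-1/2})$. Our average equals $\sum_a\gamma(a)\,\E(U\chi_h(a))\,\E(V\chi_{h+1}(a))$. By the inequalities of Cauchy--Schwarz and Bessel, its absolute value is at most $\max_a|\gamma(a)|$.
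\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
\emph{Step 1: normalization.} For $m$ modulo $p$ put $v_k(m)=\sum x^{-k}$, summed symmetrically over the non-zero integers $x\equiv m\pmod p$. Define
\[
Y(\bk;\bchi)=\sum_{\bmm\in(\Z/p\Z)^{n-1}}\ \prod_{i=1}^n\overline\chi_i(m_i-m_{i-1})\prod_{i=1}^{n-1}v_{k_i}(m_i),\qquad m_0=m_n=0.
\]
We use the same definition for shorter tuples; for length $1$ it gives $Y=0$. Note that $Y(\bk;\bchi)=0$ unless $\eps(\bchi)=(-1)^{|\bk|}$. If all $\chi_i$ are non-principal, then \eqref{eq:gauss} and \eqref{eq:u} give
\[
c^*(\bk;\bchi)=(-1)^{n-1}\Bigl(\frac p{2\pi\ii}\Bigr)^{|\bk|}p^{-n/2}g(\chi_1)\cdots g(\chi_n)\,Y(\bk;\bchi).
\]
With probability $1-O(1/p)$, the product of the characters in every block is non-principal. Put $K=\{i\mid k_i=1\}$. By \eqref{eq:contract}, $c(\bk;\bchi)$ is then a non-zero multiple of
\begin{equation}\label{eq:Z}
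Z=\sum_{I\subset K}\Bigl(\frac{\pi\ii}{\sqrt p}\Bigr)^{|I|}G_I\,Y(\bk/I;\bchi/I).
\end{equation}
Here $G_I$ is the product of $g$ over the entries of $\bchi/I$, divided by $g(\chi_1)\cdots g(\chi_n)$. So $|G_I|=1$, $G_\emptyset=1$ and $G_{\{h\}}=G_h$. It suffices to prove that $\Prob(Z=0)\to0$.

\emph{Step 2: truncation.} In this step and the next we allow any $n\geq2$ and any $\bk\in\N^{n-1}$. Since $\bchi/I$ is uniformly distributed when $\bchi$ is, the results apply to the terms of \eqref{eq:Z}. The differences $m_i-m_{i-1}$ determine $\bmm$. So for arbitrary coefficients $\alpha(\bmm)$, orthogonality gives
\begin{equation}\label{eq:orth}
\E\Bigl|\sum_{\bmm\bmod p}\alpha(\bmm)\prod_{i=1}^n\overline\chi_i(m_i-m_{i-1})\Bigr|^2\leq\sum_{\bmm\bmod p}|\alpha(\bmm)|^2.
\end{equation}
We have $v_k(m)=m^{-k}+O(1/p)$ for $0<|m|<p/2$, and $v_k(0)=O(1/p)$. Let
\[
Y_M=\sum_{\bmm}\ \prod_{i=1}^n\overline\chi_i(m_i-m_{i-1})\prod_{i=1}^{n-1}m_i^{-k_i},
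\]
where $\bmm\in(\Z\setminus\{0\})^{n-1}$ is subject to $1\leq|m_i-m_{i-1}|\leq M$ for $1\leq i\leq n$. If a difference exceeds $M$ in absolute value, then some $|m_i|>M/2$. Hence, for $p>2nM$, \eqref{eq:orth} yields
\begin{equation}\label{eq:L2}
\E|Y(\bk;\bchi)|^2\ll1,\qquad\E|Y(\bk;\bchi)-Y_M|^2\ll1/M.
\end{equation}

\emph{Step 3: the truncated polynomial.} Fix the signs $\chi_i(-1)$, with product $(-1)^{|\bk|}$. Grouping the terms according to $y_i=|m_i-m_{i-1}|$, we obtain
\[
Y_M=\sum_{\by\in\{1,\ldots,M\}^n}a(\by)\,\overline\chi_1(y_1)\cdots\overline\chi_n(y_n)=P_M(\bz).
\]
Here $P_M$ is a polynomial in which distinct $\by$ give distinct monomials, and the coefficients $a(\by)$ depend on neither $p$ nor $M$. Each $a(\by)$ is a sum of at most $2^n$ terms, so $\sum_{\by}|a(\by)|^2\ll1$. The point $\by=(1,\ldots,1,n-1)$ arises only from $\bmm=\pm(1,2,\ldots,n-1)$. By our choice of signs these two terms are equal, so $a(\by)\neq0$ at this point.

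Let $\by_0\in\N^n$ be the lexicographically least point with $a(\by_0)\neq0$, and let $M$ be at least its largest coordinate. The lexicographic order is compatible with coordinatewise multiplication, so the monomial of $\by_0$ is a vertex of the Newton polytope of $P_M$. We deduce the familiar lower bound for the Mahler measure,
\begin{equation}\label{eq:mahler}
\int\log|P_M|\geq\log|a(\by_0)|,
\end{equation}
where the integral is over the torus with its Haar probability measure. To see this, choose an integer vector $\boldsymbol\nu$ whose scalar product with the exponents of $P_M$ is minimal at this vertex only. Apply Jensen's formula to $t\mapsto P_M(t^{\boldsymbol\nu}\bz)$, and integrate over $\bz$.

\emph{Step 4: conclusion.} Return to the given $n$ and $\bk$, and condition on an arbitrary choice of the signs $\chi_i(-1)$. This changes the bounds \eqref{eq:L2} by a factor at most $2^n$.

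If $\eps(\bchi)=(-1)^{|\bk|}$, only even $|I|$ contribute to \eqref{eq:Z}. We put $Z'=Z$ and $Q_M=P_M$. Otherwise only odd $|I|$ contribute, and we put
\[
Z'=\frac{\sqrt p}{\pi\ii}Z,\qquad Q_M=\sum_{h\in K}G_hP_{h,M}(\bz),
\]
where $P_{h,M}$ is the polynomial of Step 3 for $(\bk/h,\bchi/h)$, written in the variables $\bz$. This change of variables is a surjective homomorphism of tori, so it preserves integrals. In both cases \eqref{eq:L2} gives $\E|Z'-Q_M|^2\ll1/M$ for $p>2nM$.

Regard $Q_M$ as a polynomial in the independent variables $\bz,G_1,\ldots,G_{n-1}$. Then $\int|Q_M|^2\ll1$. Moreover $\int\log|Q_M|\geq-C$ for all large $M$, with $C$ independent of $M$. In the first case this is \eqref{eq:mahler}. In the second case $1\in K$, Jensen's formula in $G_1$ gives $\int\log|Q_M|\geq\int\log|P_{1,M}|$, and \eqref{eq:mahler} applies again.

These two bounds show that the negative part of $\log|Q_M|$ has bounded integral. So for $0<\eta<1$ the closed set $\{|Q_M|\leq\eta\}$ has measure $O(1/\log(1/\eta))$, uniformly in large $M$. By Lemma \ref{lem:equi} and Chebyshev's inequality,
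\[
\limsup_{p\to\infty}\Prob(Z=0)\ll\frac1{\log(1/\eta)}+\frac1{\eta^2M}.
\]
Letting $M\to\infty$ and then $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Apply Proposition \ref{prop:generic} to every block of length at least $3$, with $\bk=(1,\ldots,1,2-\ell)$ and $\ell\in\{1,0,-1,-2\}$. For almost all $\bchi$, the set $S$ of each such block contains $1,0,-1,-2$. Fix such a $\bchi$ with non-principal entries. By Theorem \ref{thm:primitive},
\[
\Z_{\leq1}\subset S(\bchi)\subset\Z_{\leq\lambda(\bchi)}.
\]
By Theorem \ref{thm:two}, the set $S$ of every active pair also contains $1$.

Let $1\leq\ell\leq\lambda(\bchi)$. Choose $\ell$ disjoint active blocks, and enlarge them to a partition of $\{1,\ldots,j\}$ into $\ell$ blocks. These are still active, so Lemma \ref{lem:rules}(iv) gives $\ell=1+\cdots+1\in S(\bchi)$.
\end{proof}

\section{Examples}\label{sec:examples}

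In the first example we obtain the complete list of singularities in every depth. The second exhibits isolated hyperplanes along which the residue cancels. The third shows that the common conductor in Theorem \ref{thm:primitive} is needed.

\subsection{First example: a real character of even conductor}

Let all $\chi_i$ be equal to a real primitive character $\chi$ of even conductor, for instance the non-principal character modulo $4$. Then $S(\bchi)=\emptyset$ for odd $j$. Theorem \ref{thm:two} gives $S(\chi,\chi)=\{1,0,-2,-4,\ldots\}$, and the sum of $h\geq2$ copies of this set is $\Z_{\leq h}$. By Lemma \ref{lem:rules}(iv) and Theorem \ref{thm:primitive}(i), the singularities of $L_r(\bs;\chi,\ldots,\chi)$ for $r\geq2$ are exactly
\[
s_1+s_2=1,0,-2,-4,\ldots,\qquad s_1+\cdots+s_{2h}\in\Z_{\leq h}\quad(2\leq h\leq r/2).
\]

\subsection{Second example: cancellation at \texorpdfstring{$\ell=1$}{l=1}}

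Let $\chi_1$ be the character modulo $21$ induced by the Legendre symbol modulo $7$, and let $\chi_2$ be principal modulo $21$. This pair is balanced and exceptional, with $\eps(\bchi)=-1$. So $S(\bchi)=\{-1,-3,\ldots\}$. For the same two characters taken modulo $7$ we have $S(\bchi)=\{1,-1,-3,\ldots\}$.

Next let $\bchi=(\chi,\chi,\chi)$, where $\chi$ is non-principal modulo a prime. Here $\lambda(\bchi)=1$. Since $\widehat\chi(0)=0$, we have $1\in S(\bchi)$ if and only if $c(1,1;\bchi)\neq0$. Put $F=W_1\chi$, so that $F(n-1)-F(n)=\chi(n)$. From $w_1(-\theta)=-1-w_1(\theta)$ we see that $c(1,1;\bchi)$ is the mean value of $-\chi(n)F(n)F(n-1)$. Taking mean values in
\[
F(n-1)^3-F(n)^3=\chi(n)^3+3\chi(n)F(n)F(n-1),
\]
we get $c(1,1;\bchi)=\frac13\widehat{\chi^3}(0)$. Thus $s_1+s_2+s_3=1$ is a singularity if and only if $\chi$ is cubic. In particular the equality in Theorem \ref{thm:generic} does not hold for all tuples.

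\subsection{Third example: different conductors}

If $\chi_1,\ldots,\chi_r$ are non-principal with pairwise coprime moduli, then $L_r$ is entire by Corollary \ref{cor:entire}.

Now let $j\geq3$, let $p_1,\ldots,p_{j-1}\geq5$ be distinct primes, and let $\psi_i$ be a character modulo $p_i$ of order greater than $2$. Put $\psi_0=\psi_j=1$ and $\chi_i=\psi_{i-1}\psi_i$. These characters are primitive. In a non-zero term of \eqref{eq:c} each $\theta_i$ has order $p_i$, and so
\[
c(\bk;\bchi)=\prod_{i=1}^{j-1}c(k_i;\psi_i,\psi_i).
\]
By Theorem \ref{thm:two} this is non-zero exactly when all $k_i$ are even and positive. Therefore
\[
S(\bchi)=\{2-j,\ -j,\ -j-2,\ \ldots\}.
\]
So case (ii) of Theorem \ref{thm:general} occurs in every depth, and the bound on $\ell$ in that theorem cannot be replaced by an absolute constant.

\end{document}
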